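\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{im}}

\title{Existence of Lie Algebroids over Closed Manifolds and Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We extend Thurston's existence theorem for foliations of codimension at least two to Lie algebroids. On a closed manifold, a formal Lie algebroid whose orbits have codimension at most $q$, or exactly $q$, where $q\geq2$, is homotopic to a Lie algebroid with the same property. Nothing is assumed about the isotropy Lie algebras or the singularities of the orbit foliation. In constant corank we prove a version over orbifolds. A second theorem treats the existence problem with prescribed singularities. The main tool is a plug that rescales an arbitrary transverse Lie algebroid to zero.

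\tableofcontents

\section{Introduction}

A plane field on a manifold is usually not integrable, but it can often be deformed into one that is. Thurston \cite{Th} proved that in codimension at least two this is possible exactly when its normal bundle carries a Haefliger structure. The existence of foliations, even on closed manifolds, is therefore a question of homotopy theory.

A foliation is a Lie algebroid with injective anchor. For a general Lie algebroid the dimension of the orbits may jump, and the isotropy Lie algebras may vary from orbit to orbit. Waldron \cite{Wa} showed that Lie algebroids satisfy descent for submersions, and used this to define them over differentiable stacks. Pulling back and gluing are the operations on which Haefliger structures rest, so there is a corresponding notion of \emph{formal Lie algebroid} (Definition \ref{formal}). In this paper we show that, apart from exceptions in codimension one, formal Lie algebroids can be deformed into genuine ones. The following consequence can be stated without further definitions.

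\begin{Theorem}\label{intro}
Let $B$ be a Lie algebroid over a manifold $Y$, with anchor $a$, whose orbits have codimension at most $q$, where $q\geq2$. Let $M$ be a closed manifold of dimension at least two, $f:M\to Y$ a map, and $\varphi:TM\to f^*TY$ a bundle map transverse to $a$. Then the vector bundle
$$\{(v,b)\in TM\oplus f^*B \mid \varphi(v)=a(b)\}$$
carries a Lie algebroid structure whose orbits have codimension at most $q$. Its anchor is homotopic to the projection to $TM$ through maps of corank at most $q$. If $\varphi=df$ near a closed set, the structure can be taken to be the pullback $f^!B$ near that set. The same holds with `at most $q$' replaced by `exactly $q$' throughout.
\end{Theorem}

The general statement is Theorem \ref{main}, which in constant corank also holds over orbifolds. Theorem \ref{singular} is a companion result in which no new local models are introduced. Subject to conditions on dimensions, it applies to the singularities of proper Lie groupoids.

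Thurston's construction creates holonomy by diffeomorphisms of a transversal. The obstacle to using it here is that the Lie algebroid induced on a transversal may have no symmetries that move points. We remove this obstacle with the \emph{damping plug} of Proposition \ref{plug}. It is a Lie algebroid built on Wilson's plug \cite{Wi}, in which the transverse bracket and anchor decay exponentially with the time spent inside. The derivatives of Wilson's flow grow more slowly than every exponential, so the result is smooth. A finite stack of these plugs separates a given disc from all the original orbits, and leaves a zero transverse structure on it. Thurston's theorem can then be applied.

On open manifolds, results of this kind follow from the theory of Gromov, Phillips and Haefliger \cite{Gr,Ha}. Bierstone \cite{Bi} developed an equivariant version of that theory, and Fernandes and Frejlich \cite{FF} applied it to regular Poisson structures. On closed manifolds, other proofs of Thurston's theorem were given by Eliashberg and Mishachev \cite{EM1} and by Meigniez \cite{Me}. Fokma, del Pino and Toussaint \cite{FPT} study Haefliger structures with wrinkle singularities. We do not know of an earlier h-principle on closed manifolds for general Lie algebroids.

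Two problems are not solved here. We do not treat the case of codimension one, where our orbifold statement fails. We also do not compute the obstructions to the existence of a formal Lie algebroid, which for foliations already include Bott's.

The paper is arranged as follows. Section \ref{s:formal} contains the definitions and the results that we quote. In section \ref{s:moves} we reduce the problem to one isotropy stratum at a time, and fill discs over which the transverse structure is symmetric. Section \ref{s:plug} constructs the plug. The two h-principles are proved in sections \ref{s:main} and \ref{s:singular}. Section \ref{s:examples} gives applications, and examples explaining the hypotheses.

\section{Formal Lie algebroids}\label{s:formal}

\subsection{Conventions}

All objects are smooth, and `near' a set means on some open neighbourhood of it. An \emph{orbifold} $\X$ is a Deligne--Mumford differentiable stack. Near a point $y$ it has the form $[O/H]$, where the finite isotropy group $H$ fixes $y$. We write bundles, sections, maps and Lie algebroids in such charts, where they are always understood to be equivariant. For the gluing of Lie algebroids, and their description over \'etale stacks, see \cite[sections 4 and 5.5]{Wa}. A reader interested only in manifolds can take $H=1$.

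If $A$ is a Lie algebroid over $X$ with anchor $a$, its \emph{normal space} at $x$ is $T_xX/\im a$. The dimension of this space is the \emph{corank}, an upper semicontinuous function of $x$. A map $f:X'\to X$ transverse to $a$ has a pullback $f^!A=TX'\times_{TX}A$, and $df$ identifies the normal spaces. Two germs of Lie algebroids are \emph{transversely equivalent} if they have isomorphic pullbacks along germs of transverse maps.

We use the splitting theorem \cite{Fe}, in its equivariant form \cite{BLM}. Near a fixed point $x$ of $H$, an equivariant Lie algebroid is isomorphic to $p^!C$. Here $p$ is an equivariant submersion to a neighbourhood of $0$ in the normal space, $p(x)=0$, and $C$ is an equivariant Lie algebroid whose anchor vanishes at $0$.

\subsection{Formal Lie algebroids and their homotopies}

\begin{Definition}\label{formal}
A \emph{formal Lie algebroid} $(E,s,B,\varphi)$ over $\X$ consists of:
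\begin{itemize}
\item a vector bundle $\pi:E\to\X$ and a section $s$;
\item a Lie algebroid $B$ over a neighbourhood of $s$ in $E$, whose anchor is transverse to the fibres of $\pi$;
\item surjections $\varphi_y:T_y\X\to N_y$, where $N_y$ is the normal space of $B$ at $s(y)$, which are induced by some smooth bundle map $T\X\to s^*TE$.
\end{itemize}
Such a bundle map is called a \emph{lift} of $\varphi$. The formal Lie algebroid is \emph{holonomic} at $y$ if $\varphi_y$ is induced by $ds$.
\end{Definition}

We allow the domain of $B$ to be shrunk. If $B$ is a foliation complementary to the fibres, this is a Haefliger structure together with a surjection from $T\X$ to its normal bundle.

A splitting of the surjection $B\to\pi^*T\X$ gives a horizontal lift with values in $\im a$. Using it, we can choose the lift of $\varphi$ to be vertical, or else to be a formal $1$-jet, meaning that it projects to the identity of $T\X$. If the structure is holonomic near a closed set, the formal $1$-jet can be chosen equal to $ds$ near that set.

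If the structure is holonomic everywhere then $s$ is transverse to the anchor, and $s^!B$ is a Lie algebroid over $\X$. Every Lie algebroid $A$ arises in this way: take $E=T\X$, $s=0$ and $B=\exp^!A$. In general, a lift $\hat\varphi$ defines a vector bundle
\begin{equation}\label{bundle}
\{(v,b)\in T\X\oplus s^*B\mid \hat\varphi(v)=a(b)\}
\end{equation}
with a map to $T\X$ whose image is $\ker\varphi$. The lifts form a convex set, so this anchored bundle is well defined up to homotopy. For $\hat\varphi=ds$ it is $s^!B$.

\begin{Definition}
A \emph{homotopy} consists of the data of Definition \ref{formal} on $E\times[0,1]\to\X\times[0,1]$, except that $\varphi$ is defined, and is surjective, on $T\X$ alone. It is \emph{stationary} over an open subset of $\X$ if it is pulled back from that subset.
\end{Definition}

Since the fibres are transverse to the anchor, a homotopy restricts to a formal Lie algebroid at each time. We reparametrise homotopies to be constant near their ends when we concatenate them.

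\subsection{Two results from the theory of the h-principle}

The first is Thurston's relative theorem, in the case of a disc.

\begin{Theorem}[\cite{Th}, see also \cite{EM1,Me}]\label{thurston}
Let $D$ be a closed disc, $d\geq2$, and $f:D\to\R^d$ a map. Let $\psi:TD\to\R^d$ be fibrewise surjective and equal to $df$ near $\partial D$. Then there is a codimension $d$ foliation $\mathcal H$ near $D\times[0,1]\times0$ in $D\times[0,1]\times\R^d$, transverse to the last factor, and a family of surjections $\psi_t:TD\to\R^d$, such that:
\begin{itemize}
\item near $t=0$ and near $\partial D$ we have $\psi_t=\psi$, and $\mathcal H$ is defined by $(y,t,x)\mapsto f(y)+x$;
\item $(v,0,-\psi_1(v))$ is tangent to $\mathcal H$ at $(y,1,0)$ for every $v\in T_yD$.
\end{itemize}
\end{Theorem}

When $\dim D=d$ this follows from Haefliger's theorem $\pi_d(B\overline\Gamma_d)=0$ \cite{Ha}, by comparing $f$ with the foliation by points framed by $\psi$.

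The second is a standard consequence of holonomic approximation.

\begin{Lemma}\label{approx}
Let $F\to S$ be a vector bundle over a manifold, $\mathcal U$ an open cover of $S$, and $L\subset S$ a closed set with relatively compact complement. Let $j$ be a section of $J^1F$ that is holonomic near $L$. Then there is a section $j'$, arbitrarily $C^0$-close to $j$ and equal to it near $L$, that is holonomic near the complement of the interiors of finitely many disjoint closed discs. The discs lie in $S-L$, and each lies in a member of $\mathcal U$.
\end{Lemma}

\begin{proof}
Triangulate $S$ finely. The holonomic approximation theorem \cite[Theorem 3.1.1]{EM2}, in its relative form, approximates $j$ by a holonomic section near a $C^0$-small perturbation of the codimension one skeleton. Join this section to $j$ with a cutoff function, and take a large disc in each perturbed top simplex that remains.
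\end{proof}

\section{Local moves}\label{s:moves}

\subsection{Extending homotopies}\label{extend}

Suppose that a homotopy is given over a neighbourhood $O$ of a compact set. Choose $\rho:\X\to[0,1]$ supported in $O$ and equal to $1$ near that set, and choose a vertical lift of $\varphi$. Pull all the data back along
$$(y,t)\mapsto(y,\rho(y)t).$$
The induced map of $E\times[0,1]$ is the identity on fibres, so it is transverse to the anchor, and $\varphi$ remains surjective. The result extends to a homotopy over $\X$. It is stationary outside the support of $\rho$, and wherever the given homotopy was stationary.

Sections and bundle maps extend from submanifolds, and transversality to the anchor is an open condition. A compactly supported homotopy of $s$ and of a lift of $\varphi$ along a submanifold therefore also extends to $\X$. We use both facts without further comment.

\subsection{Isotropy strata}

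Let $\X_k$ be the set of points whose isotropy group has order $k$. In a chart $[O/H]$ at such a point it is the manifold $O^H$. The fixed vectors form a vector bundle $E_k\to\X_k$, and $s$ restricts to a section of it. Along $\X_k$ we have $T\X=T\X_k\oplus T^\perp$, where $T^\perp$ has no fixed vectors, and $\varphi$ maps $T_y\X_k$ onto $N_y^H$.

We say that the structure is \emph{tangentially holonomic} at $y\in\X_k$ if $\varphi$ and $ds$ induce the same map on $T_y\X_k$.

\begin{Lemma}\label{open}
If a formal Lie algebroid is holonomic at every point of a closed set, then a homotopy of $\varphi$ makes it holonomic near that set. The homotopy is stationary wherever the structure was already holonomic. The same is true within $\X_k$ for tangential holonomy.
\end{Lemma}

\begin{proof}
The segment from a lift of $\varphi$ to $ds$ consists of maps transverse to the anchor over the closed set, and so also near it. Move along this segment with a cutoff. In the tangential case move only the restriction to $T\X_k$.
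\end{proof}

From now on $K\subset\X$ is closed with relatively compact complement, and the given structure is holonomic near $K$. Our theorems reduce to the following problem.

\begin{quote}
$(*)$ Suppose the structure is holonomic near a closed neighbourhood $L$ of $K\cup\bigcup_{l>k}\X_l$. Make it tangentially holonomic along $\X_k$, by a homotopy that is stationary near $L$.
\end{quote}

Note that $\X_k-L$ has compact closure in $\X_k$.

\begin{Proposition}\label{reduce}
Once $(*)$ is achieved, a homotopy of $s$ and $\varphi$, stationary near $L$, makes the structure holonomic near $L\cup\X_k$.
\end{Proposition}

\begin{proof}
Choose a formal $1$-jet $\hat\varphi$ equal to $ds$ near $L$. Then $\hat\varphi-ds$ restricts to an equivariant map $T^\perp\to E$. There is a section $\delta$ of $E$, vanishing on $\X_k$ and near $L$, that has this map as its normal derivative: define it linearly in charts and use a partition of unity. The homotopy $s+t\delta$ does not move $s$ over $\X_k$, so we can keep $\varphi$ fixed there. At $t=1$ the structure is holonomic at each point of $\X_k$. Apply Lemma \ref{open}.
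\end{proof}

Only finitely many orders $k$ occur outside $K$. By downward induction on $k$, it is therefore enough to solve $(*)$.

\subsection{Lie algebroids over the Haefliger stack}

Let $\Gamma_d$ be the \'etale groupoid of germs of diffeomorphisms of $\R^d$, and let $V$ be a ball about $0$ in a representation of $H$. We let $H$ act trivially on $\R^d$.

\begin{Definition}
A Lie algebroid $C$ over $\R^d\times V$ is \emph{natural} if it is equipped with commuting actions of $\Gamma_d$ and $H$. In other words, it is a Lie algebroid over the stack $[\R^d/\Gamma_d]\times[V/H]$.
\end{Definition}

For example, an equivariantly trivial bundle with zero bracket and zero anchor is natural. If a foliation is defined by local submersions $g_i$ to $\R^d$, and each $(g_i,h)$ is a submersion to $\R^d\times V$, then the Lie algebroids $(g_i,h)^!C$ glue.

\begin{Proposition}\label{fill}
Let $D\subset\X_k$ be a closed disc, of any dimension, lying in a chart. Suppose that $B=(g,h)^!C$ near $s(D)$, where $C$ is natural, $d\geq2$, and $(g,h)$ is a submersion to $\R^d\times V$ on each fibre. Suppose that $h\circ s=0$ on $D$. Finally suppose that $\varphi$ has a vertical lift $\hat\varphi$ such that $d(g,h)\circ\hat\varphi$ is surjective, and restricts to a surjection $\psi:TD\to\R^d$ equal to $d(g\circ s)$ near $\partial D$.

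Then there is a homotopy near $D$, stationary near $\partial D$, after which $\varphi$ and $ds$ agree on $TD$. It does not change $s$, the map $dh\circ\hat\varphi$, or the isomorphism class of the germ of $B$ at any point.
\end{Proposition}

\begin{proof}
Apply Theorem \ref{thurston} to $f=g\circ s|_D$ and $\psi$. Let $r$ be an invariant retraction of a neighbourhood of $D$ onto a slightly larger disc. For $e\in E_y$ with $r(y)\in D$, put
$$\Psi(e,t)=\big(r(y),\,t,\,g(e)-f(r(y))\big).$$
If $\gamma$ is a local submersion defining $\mathcal H$, then $g'=\gamma\circ\Psi$ is $H$-invariant, and on each fibre it differs from $g$ by a local diffeomorphism of $\R^d$. The Lie algebroids $(g',h)^!C$ glue, since $C$ is natural. Near $t=0$ and near $\partial D$ we can take $g'=g$, which gives back $B$.

Keep $\hat\varphi$ fixed on a complement of $TD$. On $TD$ change it through vertical maps so that $d(g,h)\circ\hat\varphi_t=(\psi_t,0)$. Surjectivity is preserved. The last assertion of Theorem \ref{thurston} says that $dg'\circ\hat\varphi_1=d(g'\circ s)$ on $TD$ at $t=1$, as required.

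Near any point, $(g,h)$ and $(g',h)$ differ by an equivariant fibre preserving local diffeomorphism and a translation of $\R^d$. So the germs are unchanged. This remains true after the cutoff of section \ref{extend}.
\end{proof}

\section{The damping plug}\label{s:plug}

\subsection{Rescaling a Lie algebroid}

Let $C$ be a Lie algebroid and $w$ a function on its base. We write $wC$ for the same vector bundle with anchor $wa$ and bracket
$$[\xi,\eta]_w=w[\xi,\eta]+\xi(w)\eta-\eta(w)\xi .$$
This is a standard construction. Where $w\neq0$, multiplication by $w$ identifies $wC$ with $C$. On the interior of the zero set of $w$ the structure is zero. The axioms therefore hold on a dense set, and so everywhere. We have $w'(wC)=(w'w)C$.

\subsection{The growth of Wilson's flow}

Let $d\geq2$ and let $O\subset\R^d$ be a neighbourhood of a point $x_0$. Embed $S^1\times\{r\in\R^{d-1}:|r|<3\}$ in $O$, with coordinates $(\theta,r)$, so that $x_0$ has $r=0$. On $\R\times\R^d$, with first coordinate $z$, Wilson's vector field \cite{Wi} is
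$$Z=\alpha(z,r)\,\partial_z+\beta(z,r)\,\partial_\theta .$$
Here $0\leq\alpha\leq1$, and $\alpha$ is even in $z$ and vanishes exactly on $\{z=\pm\frac12,\ |r|\leq1\}$. The function $\beta$ is odd in $z$ and is nowhere zero on that set. Both $1-\alpha$ and $\beta$ are supported in $\{|z|<1,\ |r|<2\}$, and elsewhere $Z=\partial_z$.

The field $Z$ has no zeros and is never a negative multiple of $\partial_z$. An orbit entering at $(-1,x)$ with $|r|\leq1$ is trapped. Every other entering orbit reaches $(1,x)$, because $\int\beta/\alpha\,dz=0$.

\begin{Lemma}\label{growth}
Let $\phi_t$ be the flow of $Z$. For each $\epsilon>0$, every derivative of $\phi_t$ of positive order is $O(e^{\epsilon|t|})$, uniformly on $\R\times\R^d$.
\end{Lemma}

\begin{proof}
Since $\alpha\geq0$, its differential vanishes on its zero set. So there is $\delta>0$ such that $|d\alpha|<\epsilon$ wherever $\alpha<\delta$. As $z$ is monotone along orbits, an orbit spends a total time of at most $2/\delta$ in $\{\alpha\geq\delta,\ |z|\leq1\}$. Over any orbit segment of duration $t$ we therefore have
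$$\int|d\alpha|\leq c_\epsilon+\epsilon t .$$
The equations $\dot z=\alpha(z,r)$, $\dot r=0$ do not involve $\theta$. By Gronwall's inequality the propagator of their linearisation is $O(e^{\epsilon|t|})$, in both directions of time. The variation of $\theta$ is an integral of a bounded function against this propagator. Since $\epsilon$ is arbitrary, this proves the claim for first derivatives.

A derivative of higher order satisfies the same linear equation, with a forcing term that is a polynomial with bounded coefficients in the derivatives of lower order. The claim follows by induction and variation of constants.
\end{proof}

\subsection{Construction of the plug}

Let $T=Q\times V$, where $Q\subset\R^d$ is an open ball containing $O$. Write $T\R\times C$ for the pullback of a Lie algebroid $C$ along $\R\times T\to T$.

\begin{Proposition}\label{plug}
There is a function $w:Q\to[0,1]$, vanishing near $x_0$ and equal to $1$ outside a compact subset of $O$, with the following property. For every $H$-equivariant Lie algebroid $C$ over $T$ there is an equivariant Lie algebroid $\widetilde C$ over $\R\times T$ such that:
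\begin{enumerate}
\item $Z$ lies in the image of the anchor;
\item $\widetilde C\cong T\R\times C$ near $\{z\leq-1\}$, and $\widetilde C\cong T\R\times wC$ near $\{z\geq1\}$;
\item at each point, either the germ of $\widetilde C$ is transversely equivalent to a germ of $C$, or the corank is $\dim T$ and the isotropy Lie algebra is abelian.
\end{enumerate}
\end{Proposition}

\begin{proof}
The map $\Phi(\tau,x)=\phi_\tau(-1,x)$ is a diffeomorphism from $\R\times Q$ onto an open set $Y\subset\R\times Q$. Write $(\tau,P)$ for its inverse, and define on $Y$
$$\sigma=e^{z+1-\tau},\qquad\text{so that}\qquad Z(\sigma)=(\alpha-1)\sigma .$$
Transport $T\R\times C$ to $Y\times V$ by $\Phi\times\mathrm{id}$. Choose an equivariant trivialisation $C=T\times C_0$, and regard $c\in C_0$ as a constant section. Let $X_c$ be its anchor on $Y\times V$, and let $\xi$ be the section $\partial_\tau$. The sections $\xi$ and $\tilde c=\sigma c$ trivialise the transported bundle, and
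\begin{equation}\label{structure}
\begin{gathered}
a(\xi)=Z,\qquad a(\tilde c)=\sigma X_c,\qquad [\xi,\tilde c]=(\alpha-1)\tilde c,\\
[\tilde c,\tilde c']=\sigma\,\widetilde{[c,c']}+X_c(\sigma)\,\tilde c'-X_{c'}(\sigma)\,\tilde c .
\end{gathered}
\end{equation}
Here $[c,c']$ is the $C_0$-valued function on $T$ given by the bracket of $C$, evaluated at $(P,v)$.

We show that these formulas extend smoothly. Call a function on $Y\times V$ \emph{tame} if it and each of its derivatives is $O(e^{\epsilon\tau})$ for every $\epsilon>0$, uniformly over compact subsets of $\R\times T$. Near a point where $\tau=\tau_0$, the map $(\tau,P)$ is $\phi_{-\tau_0}$ followed by a translation. Lemma \ref{growth} therefore shows that $\tau$, $P$ and the entries of $d\Phi\circ\Phi^{-1}$ are tame. Over a compact set, $P$ takes values in a compact subset of $Q$. It follows that $[c,c']$ and the components of $X_c$ are tame.

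Each of $\sigma$, $\sigma X_c$, $\sigma[c,c']$ and $X_c(\sigma)$ is thus $\sigma$ times a tame function, and so are all their derivatives. At the frontier of $Y$ we have $\tau\to+\infty$, since $\Phi$ maps compact sets to compact subsets of $Y$. All these functions and their derivatives consequently tend to zero there, and their extensions by zero are smooth. The field $Z$ and the function $\alpha-1$ are already defined everywhere.

Let $\widetilde C$ be the trivial bundle with fibre $\R\xi\oplus C_0$ and with the extended structure \eqref{structure}. The axioms hold on $Y\times V$. On the interior of the complement only $a(\xi)=Z$ and $[\xi,\tilde c]=(\alpha-1)\tilde c$ remain, and the axioms hold there too. By continuity $\widetilde C$ is a Lie algebroid. The construction is equivariant, and (1) and (3) are immediate.

Near $\{z\leq-1\}$ we have $\sigma=1$ and $\Phi$ is a translation, so $\widetilde C=T\R\times C$. Near $\{z\geq1\}$, on $Y$, we have $P(z,x)=x$ and $\tau=z+1+\Delta(x)$, where $\Delta=\int(1/\alpha-1)\,dz\geq0$. So the extended function $\sigma$ is there a smooth function $w$ of $x$. It equals $e^{-\Delta}$ on the orbits that pass through, and vanishes for $|r|\leq1$. Since $X_c=a(c)-a(c)(\Delta)\,\partial_z$, the bundle isomorphism
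$$T\R\times wC\to\widetilde C,\qquad \partial_z\mapsto\xi,\qquad c\mapsto\tilde c-a(c)(w)\,\xi$$
is a morphism of Lie algebroids where $w\neq0$. It is also one on the interior of $\{w=0\}$, where all brackets of the generators vanish. By continuity it is a morphism everywhere near $\{z\geq1\}$.
\end{proof}

By an affine change of $z$ we can place the plug in any interval. The function $w$ does not change.

\section{The h-principle}\label{s:main}

\begin{Theorem}\label{main}
Let $\X$ be an orbifold, $K\subset\X$ a closed set with relatively compact complement, and $(E,s,B,\varphi)$ a formal Lie algebroid that is holonomic near $K$. Assume one of the following.
\begin{enumerate}
\item[(i)] $B$ has constant corank $q$, and $\dim N_y^H\neq1$ for every point $y$, where $H$ is its isotropy group.
\item[(ii)] $\X$ is a manifold, $B$ has corank at most $q$, and $q$, $\dim\X$ and $\operatorname{rank}E$ are at least two.
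\end{enumerate}
Then there is a homotopy, stationary near $K$ and satisfying the same condition on the corank, to a formal Lie algebroid that is holonomic everywhere. In case (i), every isotropy Lie algebra that occurs is abelian or is an isotropy Lie algebra of $B$.
\end{Theorem}

The condition on the rank of $E$ is harmless, since we can pull $B$ back to $E\oplus\R$.

\begin{proof}
We solve $(*)$. In case (i) the normal spaces form a vector bundle throughout a homotopy, so the condition on $N^H$ persists during the induction.

\emph{Charts.} Choose a formal $1$-jet $\hat\varphi$ equal to $ds$ near $L$, and let $y\in\X_k$. The splitting theorem gives $B=p^!C$ near $s(y)$, where
$$p=(g,h),\qquad T=Q\times V,\qquad Q\subset\R^d,\qquad V^H=0,$$
and $d=\dim N_y^H$. The map $p$ is a submersion on the fibre, and $dp\circ\hat\varphi_y$ is surjective.

If $d=1$ we are in case (ii), and we enlarge the chart. The fibre and the image of $\hat\varphi_y$ both have dimension at least two. For a generic function $g_2$, the differential of $(g,g_2)$ is therefore surjective on both. Replace $p$ by $(g,g_2)$ and $C$ by its pullback to $Q\times\R$.

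After shrinking, we have in all cases a chart with $Q$ a ball, $d\neq1$ and $\dim T\leq q$, in which $dp\circ\hat\varphi_y$ is surjective. The last property also holds for all nearby jets.

\emph{Discs.} Apply Lemma \ref{approx} to the section of $J^1E_k$ given by $s$ and $\hat\varphi|_{T\X_k}$. The change is $C^0$-small, so it is realised by a homotopy. The structure is now tangentially holonomic outside finitely many discs $D$. Each of them lies over a chart as above, with $dp\circ\hat\varphi$ surjective along $D$. If $d=0$ then $N^H=0$ along $D$ and there is nothing to do, so assume $d\geq2$.

Put $f=g\circ s|_D$ and $\psi=dg\circ\hat\varphi|_{TD}$. Then $\psi$ is surjective, and equals $df$ near a closed collar of $\partial D$. Let $D'$ be the closure of the complement of the collar. Replace $\hat\varphi$ along $D$ by a vertical lift with the same image under $dp$.

\emph{A stack of plugs.} Choose $\zeta:D\to[0,1]$ equal to $0$ near $\partial D$ and to $1$ near $D'$. For $x\in f(D)$, the part of $f^{-1}(x)$ where $0<\zeta<1$ is a manifold, because $f$ is a submersion there. By Sard's theorem there is $z_x\in(0,1)$ such that $(z_x,x)$ is a regular value of
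$$(\zeta,f):D\to\R\times\R^d .$$
As $D$ is compact, there is a box $J_x\times O_x\subset(0,1)\times Q$ of regular values around this point.

Proposition \ref{plug} gives a function $w_x$ vanishing near $x$. Choose finitely many $x$ such that the product $w$ of the $w_x$ vanishes near $f(D)$. Replace their intervals $J_x$ by pairwise disjoint subintervals. Now insert the plugs in these boxes in order of increasing $z$, applying each to the rescaled Lie algebroid left by the previous ones.

We obtain a Lie algebroid $\widetilde C$ over $\R\times T$ and a vector field $Z$ in the image of its anchor. We have $Z=\partial_z$ outside a compact subset of the boxes, $\widetilde C=T\R\times C$ near $\{z\leq0\}$, and $\widetilde C=T\R\times wC$ near $\{z\geq1\}$. The corank of $\widetilde C$ is at most $\dim T\leq q$. In case (i) it is exactly $q$, and the isotropy Lie algebras are abelian or are those of $C$.

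\emph{The homotopy.} For $0\leq u\leq1$ let $R_u$ be the rotation, in the plane of $\partial_z$ and $Z$, through $u$ times the angle from $\partial_z$ to $Z$. It depends smoothly on the point of $\R\times Q$, and is the identity where $Z=\partial_z$. Let $\Lambda$ be the restriction of $R_1$ to $0\times\R^d$. Its image is complementary to $Z$.

Extend $\zeta$ and $f$ near $D$ by an invariant retraction. Put $c_t=(t\zeta,f)$, and for $e\in E_y$ close to $s(D)$ define
$$G(e,t)=c_t(y)+\Lambda_{c_t(y)}\big(g(e)-f(y)\big)\in\R\times Q .$$
Along $s(D)\times[0,1]$ the restriction of $(G,h)$ to each fibre is transverse to $Z$, and so is $d(G,h)\circ\hat\varphi$. Hence $(G,h)^!\widetilde C$, with $s$ and $\hat\varphi$ unchanged, is a homotopy near $D$. Where $t=0$ or $\zeta=0$ we have $G=(0,g)$. So it starts at $B$ and is stationary near $\partial D$.

At $t=1$ we compare the formal and actual derivatives on the collar. Modulo $Z$, they are the maps $\Lambda\circ df$ and $d(\zeta,f)$ on $TD$. These agree where $Z=\partial_z$. Over the boxes $d(\zeta,f)$ is onto $\R\times\R^d$, so
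$$R_u\circ d(\zeta,f)\pmod Z$$
is surjective for every $u$. It equals $d(\zeta,f)$ for $u=0$ and $\Lambda\circ df$ for $u=1$. A homotopy of $\varphi|_{TD}$, supported over the boxes, therefore makes the structure tangentially holonomic on the whole collar.

\emph{Filling.} Near $D'$ we now have $G=(1,g)$, so the Lie algebroid there is $p^!(wC)$. Since $w=0$ near $f(D)$, it is the pullback of a trivial bundle with zero structure, which is natural. The surjection $\psi$ is unchanged on $D'$ and equals $df$ near $\partial D'$. Also $h\circ s=0$ on $D'$, because $V^H=0$. Proposition \ref{fill} makes the structure tangentially holonomic on $D'$ without changing any germs. This solves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Take $E=f^*TY\oplus\R^2$ and $s=0$. Pull $B$ back along the exponential map on the first summand, and regard $\varphi$ as a vertical lift. This formal Lie algebroid is holonomic where $\varphi=df$, and \eqref{bundle} is the bundle in the statement. Apply Theorem \ref{main}.
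\end{proof}

\section{Prescribed singularities}\label{s:singular}

The damping plug introduces new germs, and in case (ii) it can raise the corank on an open set. We now give conditions under which no new germs are needed.

\subsection{Equisingular Lie algebroids}

\begin{Definition}
The Lie algebroid $B$ is \emph{equisingular} if, for every $k$, it has the following form near each point $e\in E_k$ of its domain. It is $(g,h)^!C$, where $(g,h)$ is a submersion to $\R^d\times V$ with $h(e)=0$, and $C$ is natural. Moreover, for $v\in V^H$, the anchor of $C$ vanishes at $(x,v)$ if and only if $v=0$. We put $d(e)=d$ and $m(e)=\dim V^H$.
\end{Definition}

The points of $E_k$ of a given corank then form a submanifold, locally given by $h=0$. Its codimension is $m(e)$, and the orbits foliate it with codimension $d(e)$. Since the anchor of $C$ vanishes at the image of $e$, the map $(g,h)$ is a submersion on the fibres near $e$.

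\begin{Theorem}\label{singular}
Let $\X$ and $K$ be as in Theorem \ref{main}, and let $(E,s,B,\varphi)$ be holonomic near $K$, with $B$ equisingular. Suppose that at every point $e\in E_k$ of the domain of $B$ we have $d(e)\neq1$, and either $m(e)=0$ or $m(e)\leq\dim_{\pi(e)}\X_k-3$. Then there is a homotopy, stationary near $K$, to a holonomic formal Lie algebroid. Every germ that occurs in it is transversely equivalent to a germ of $B$.
\end{Theorem}

For a manifold, the second condition says that the singular strata have expected dimension at least three.

\subsection{A lemma on Gauss maps}

Let $\mathrm{Epi}$ be the space of surjections $\R^{j+m}\to\R^m$, where $m\geq1$. It has the homotopy type of a Stiefel manifold and is $(j-1)$-connected. The group $\pi_j(\mathrm{Epi})$ is cyclic, and is generated by the sphere obtained by varying the first row while fixing the others. The following is a form of Hopf's classical computation of Gauss degrees.

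\begin{Lemma}\label{gauss}
Let $j\geq3$, and let $u:\R^j\times\R^m\to\R^m$ be the projection. For every $\lambda\in\pi_j(\mathrm{Epi})$ there is a map $u'$, arbitrarily $C^0$-close to $u$ and equal to it outside an arbitrarily small ball, with the following properties. The value $0$ is regular, the zero set is connected, and $du'$ sends the fundamental class of the zero set, relative to its end, to $\lambda$.
\end{Lemma}

\begin{proof}
Let $m=1$. Introduce a cancelling pair of critical points of indices $i$ and $i+1$, with critical values on opposite sides of $0$. The zero set becomes $\R^j\#(S^i\times S^{j-i})$, which is connected for $i=1,2$. By the Poincar\'e--Hopf theorem the gradient has degree $(-1)^i$ on it. Repeating this in disjoint balls gives every integer, and rescaling makes the change small.

For $m>1$ make this change to the first component of $u$, cut it off in the remaining $m-1$ variables, and keep the other components.
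\end{proof}

\subsection{Proof of Theorem \ref{singular}}

We solve $(*)$ by downward induction on the corank $c$. Suppose that the structure is tangentially holonomic near a closed set $L'\subset\X_k$, which is a neighbourhood of $L\cap\X_k$ and of the points of corank greater than $c$. Let $\Sigma\subset E_k$ be the set of points of corank $c$. It is a closed submanifold of the open set where the corank is at most $c$. All the changes below are stationary near $L'$, and outside $L'$ they keep $s$ in this open set. Only the last step changes $B$, and it does not change its germs, so the hypotheses persist.

\emph{Transversality.} Where the structure is tangentially holonomic, $s|_{\X_k}$ is transverse to $\Sigma$. After a small perturbation it is transverse everywhere. Put $S=s^{-1}(\Sigma)$, so that $S-L'$ is relatively compact in $S$. Along $S$ there is an exact sequence of vector bundles
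$$0\to\nu\to N^H\to W\to0,$$
where $W$ is the normal bundle of $\Sigma$ in $E_k$, and $\nu$ is the normal bundle of the orbit foliation in $\Sigma$. Both $\varphi$ and $ds$ induce surjections $T\X_k\to W$, which we call $\varphi_W$ and $ds_W$.

\emph{The directions normal to $S$.} We arrange that $\varphi_W=ds_W$. Any homotopy of $\varphi_W$ through surjections is obtained by precomposing with automorphisms of $T\X_k|_S$, and so is induced by a homotopy of $\varphi$. There is nothing to do on components of $S$ where $W=0$. On the others $j=\dim S\geq3$. Since $\mathrm{Epi}$ is $(j-1)$-connected, we may assume that $\varphi_W=ds_W$ outside finitely many small discs $D\subset S$, and near their boundaries.

Take a thin neighbourhood $U\cong D\times\R^m$ of such a disc in $\X_k$, in which $u=h\circ s$ is the projection. For a vertical lift $\hat\varphi$, the map $d(g,h)\circ\hat\varphi$ is surjective over $U$, and remains so after a $C^0$-small change of $s$. Thus $dh\circ\hat\varphi$ extends $\varphi_W$ to a map $U\to\mathrm{Epi}$ that is constant on $\partial D$. Its restriction to $D$ defines a class $\lambda\in\pi_j(\mathrm{Epi})$.

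Change $s$ so that $h\circ s$ becomes the map $u'$ of Lemma \ref{gauss}. Then $D$ is replaced by a connected oriented manifold $D^*$ with the same boundary. Since $U$ is contractible, $D^*$ is homologous to $D$ relative to $\partial D$. So $\varphi_W$ still has class $\lambda$ on $D^*$, and so does $du'$. By Hopf's classification of maps into a $(j-1)$-connected space, the two maps are homotopic relative to $\partial D$. After this homotopy, $\varphi_W=ds_W$ along the new $S$.

Now $\varphi$ maps $TS$ onto $\nu$. Conversely, any map $T\X_k\to N^H$ that sends $TS$ onto $\nu$ and has $W$-component $ds_W$ is surjective. We may therefore make $\varphi=ds$ on a complement of $TS$ in $T\X_k$, by a linear homotopy.

\emph{Discs in $S$.} On components where $\nu=0$ we are finished. On the others $\nu$ has rank at least two. The map $\Sigma|_S\to S$ is a submersion, so near $s$ we can identify it with a vector bundle $F$. The pair $(s,\varphi|_{TS})$ is represented by a section of $J^1F$, holonomic near $L'$, and we apply Lemma \ref{approx} to it.

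The resulting small homotopy of $s|_S$ lies in $\Sigma$. Extend it to $\X_k$ by a fibre preserving isotopy of $E_k$ that preserves $\Sigma$. Then $S$ remains the transverse preimage of $\Sigma$. During this homotopy keep $\varphi=ds$ on the chosen complement of $TS$. On $T^\perp$ it stays surjective, because the motion is small. The structure is now tangentially holonomic on $S$ outside finitely many discs, each of which is mapped by $s$ into an equisingular chart.

\emph{Filling.} Apply Proposition \ref{fill} to these discs. Afterwards $\varphi=ds$ on $TS$, and we still have $\varphi_W=ds_W$. One more linear homotopy makes the structure tangentially holonomic at every point of $S$. By Lemma \ref{open} we can make it so near $L'\cup S$. This completes the inductive step. \qed

\section{Examples and applications}\label{s:examples}

\subsection{Concordance}

\begin{Corollary}
Let $A_0$ and $A_1$ be Lie algebroids over a compact orbifold $\X$. Suppose that their formal Lie algebroids are joined by a homotopy satisfying (i) or (ii) of Theorem \ref{main}. Then there is a Lie algebroid over $\X\times\R$, satisfying the same condition on the corank, that is the pullback of $A_0$ for $t\leq0$ and of $A_1$ for $t\geq1$.
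\end{Corollary}

\begin{proof}
Extend the homotopy to be constant outside $[0,1]$, and extend $\varphi$ by zero on $\partial_t$. Apply Theorem \ref{main} with $K=\X\times(\R-(0,1))$.
\end{proof}

\subsection{Foliations on orbifolds}

\begin{Corollary}\label{orbifold}
Let $F$ be a plane field on a compact orbifold, with normal bundle $\nu$. Suppose that $\dim\nu_y^H\neq1$ at every point. Then $F$ is homotopic to a foliation if and only if a neighbourhood of the zero section of $\nu$ has a foliation complementary to the fibres. In particular, this holds if $\nu$ admits a flat connection.
\end{Corollary}

\begin{proof}
A foliation pulls back to its normal bundle along the exponential map. Conversely, apply Theorem \ref{main}(i) with $E=\nu$ and with $\varphi$ the projection. The resulting Lie algebroid has the same rank and corank as $F$, so its anchor is injective.
\end{proof}

\subsection{Proper groupoids and edge structures}

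Let $B$ be the Lie algebroid of a proper Lie groupoid. By the linearisation theorem \cite{CS}, it is locally pulled back from the action algebroid of an orthogonal representation $N$ of an isotropy Lie algebra $\mathfrak k$. Write $N=N^{\mathfrak k}\oplus V$. The action algebroid is the product of the rank zero Lie algebroid over $N^{\mathfrak k}$ with $\mathfrak k\ltimes V$. It is therefore natural, and its anchor vanishes only on $N^{\mathfrak k}$. So $B$ is equisingular, with $d=\dim N^{\mathfrak k}$ and $m=\dim V$.

Suppose that $d\neq1$ everywhere, and that $m\leq\dim M-3$ wherever $m\neq0$. Theorem \ref{singular} then shows that the Lie algebroid of Theorem \ref{intro} can be chosen to have only the transverse models of $B$.

A natural Lie algebroid need not be a product. On $\R^d\times\R$, with last coordinate $v$, the vector fields that vanish on $\{v=0\}$ are the sections of a natural Lie algebroid. It is the transverse model of the edge tangent bundles.

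\subsection{The role of the hypotheses}

\subsubsection{New germs are needed in general}

For $0<\lambda<1$ let $\mathfrak g_\lambda=\R\ltimes\R^2$, where $\R$ acts with weights $1$ and $\lambda$. These Lie algebras are pairwise non-isomorphic. They form a Lie algebroid $B$ with zero anchor over $(0,1)\times\R$. If every germ of a Lie algebroid over $M$ is transversely equivalent to a germ of $B$, then $\lambda$ is a well defined submersion $M\to\R$. This is impossible for closed $M$. Formal data, on the other hand, exist whenever $M$ has two independent vector fields. So Theorem \ref{main} cannot preserve the germs, and naturality cannot be omitted from Theorem \ref{singular}.

\subsubsection{Codimension one}

Let $\X$ be $(S^2\times[0,1])\#T^3$, with its two boundary spheres regarded as mirrors. There is a nowhere zero vector field entering through one sphere and leaving through the other, since the relative Euler characteristic vanishes. It gives a plane field tangent to the mirrors, whose normal line bundle is flat. A foliation homotopic to this plane field would have the spheres as leaves. By Reeb stability the underlying manifold would then be $S^2\times[0,1]$. So the value $1$ cannot be allowed in Theorem \ref{main}(i), in Theorem \ref{singular}, or in Corollary \ref{orbifold}.

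\subsubsection{Singular strata of small dimension}

Let $B$ be the action algebroid of the Euler vector field on $\R^4$. It is equisingular, with $(d,m)=(0,4)$ at the origin and $(3,0)$ elsewhere. The manifold $M=(S^1\times S^3)\#(S^1\times S^3)$ is stably parallelisable, so there is a surjection $(\varphi,f):TM\oplus\R\to\R^4$ with trivial kernel. This is formal data as in Theorem \ref{intro}. A solution with the germs of $B$ would give a vector field on $M$ whose zeros are all sources or sinks. These have index $+1$, whereas $\chi(M)=-2$. So Theorem \ref{singular} needs some lower bound on the dimension of the singular strata. We do not know whether three is the best one.

\begin{thebibliography}{99}

\bibitem{Bi} E.~Bierstone, \emph{Equivariant Gromov theory}, Topology 13 (1974), 327--345.

\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019), 281--312.

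\bibitem{CS} M.~Crainic and I.~Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 723--746.

\bibitem{EM1} Y.~Eliashberg and N.~Mishachev, \emph{Wrinkling of smooth mappings III. Foliations of codimension greater than one}, Topol. Methods Nonlinear Anal. 11 (1998), 321--350.

\bibitem{EM2} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the h-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{Fe} R.~L.~Fernandes, \emph{Lie algebroids, holonomy and characteristic classes}, Adv. Math. 170 (2002), 119--179.

\bibitem{FF} R.~L.~Fernandes and P.~Frejlich, \emph{An h-principle for symplectic foliations}, Int. Math. Res. Not. (2012), 1505--1518.

\bibitem{FPT} A.~Fokma, \'A.~del Pino and L.~Toussaint, \emph{Wrinkling and Haefliger structures}, preprint, 2023.

\bibitem{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

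\bibitem{Ha} A.~Haefliger, \emph{Feuilletages sur les vari\'et\'es ouvertes}, Topology 9 (1970), 183--194.

\bibitem{Me} G.~Meigniez, \emph{Quasicomplementary foliations and the Mather--Thurston theorem}, Geom. Topol. 25 (2021), 643--710.

\bibitem{Th} W.~Thurston, \emph{The theory of foliations of codimension greater than one}, Comment. Math. Helv. 49 (1974), 214--231.

\bibitem{Wa} J.~Waldron, \emph{Lie algebroids over differentiable stacks}, PhD thesis, University of York, 2014.

\bibitem{Wi} F.~W.~Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
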